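# Deciding Termination for Loops with Two Variables per Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that termination from a given state is decidable, over the rationals and the reals, for loops defined by linear inequalities with at most two variables each. The dimension and the coefficients are arbitrary. The proof shows that every infinite run can be replaced by one from the same state that is ultimately a combination of arithmetic and geometric progressions on residue classes. We also show that termination from all states is decidable in polynomial time for these loops. Both results were known for octagonal loops, whose coefficients are $\pm1$. With three variables per inequality, the first problem already contains the Positivity problem for linear recurrences.

## 1 Introduction

A linear constraint loop is a conjunction of linear inequalities between the current and the next values of some variables. Such loops are a standard abstraction of the cycles of a program. A basic question is whether a loop has an infinite run from a given state. For unrestricted loops, this question contains the Positivity problem for linear recurrence sequences, whose decidability is a long-standing open problem [4, 13]. It is decidable for *octagonal* loops, whose inequalities have the form $\pm x\pm y\le c$ [5]. Octagons, however, cannot express even the update $x'=2x$.

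In this paper we consider loops with *two variables per inequality* (TVPI), that is, with inequalities $ax+by\le c$ for arbitrary rational $a,b,c$. These constraints form a well-known abstract domain [15]. To our knowledge, termination from a given state was open for them. Our main result is that it is decidable over $\mathbb Q$ and $\mathbb R$, and remains so for a bounded polyhedron of initial states. We also decide termination from all states in polynomial time.

The set of non-terminating states of an octagonal loop is definable in linear arithmetic. For a TVPI loop this set need not even be semialgebraic, so we work with individual runs instead. We prove two facts:

1. If the runs from a state are arbitrarily long, then one of them is infinite.
2. If there is an infinite run, then there is one from the same state that has a finite description, which can be found by linear programming.

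The first fact gives certificates of termination, and the second gives certificates of non-termination.

The second fact is the difficult one. Constraints propagate both forwards and backwards in time, and the affine maps that carry them do not commute. We therefore simplify a run in stages. We first make its unbounded coordinates asymptotic to linear or exponential functions, and subtract these leading terms. We then make the bounded remainder converge to a periodic sequence. Near this limit the constraints are homogeneous, and the remaining deviation is described by the powers of a tropical matrix.

### 1.1 Related Work

The closest result is that of Bozga, Iosif and Konečný [5], who compute the non-terminating states of an octagonal loop and decide its termination in polynomial time. We use two techniques from the study of such loops. One is the unfolding of a constraint graph along time, due to Comon and Jurski [9]. The other is to summarize back-and-forth paths of the unfolding by a tropical matrix and use the periodicity of its powers [6].

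For finite TVPI systems, the composition of inequalities along paths and cycles goes back to Shostak [14] and to Aspvall and Shiloach [2]. The reduction to monotone inequalities by doubling the variables is from [11]. Our convergence argument uses a theorem of Akian, Gaubert, Lemmens and Nussbaum [1].

Termination from all states was decided for deterministic affine loops by Tiwari [16] over $\mathbb R$ and by Braverman [7] over $\mathbb Q$. It was decided for real constraint loops of dimension two by Guilmant et al. [12]. Two recent preprints [17, 18] study unrestricted constraint loops, and we do not use their results. For termination from all states, our contribution is the polynomial bound.

Over the integers, termination from a given state is EXPSPACE-hard for general constraint loops [3]. Even one-variable integer loops, which are TVPI, lead to open Collatz-type problems [8]. We do not treat integer states.

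## 2 Preliminaries

We write $[M]=\{0,\dots,M-1\}$ and $\xi^+=\max(\xi,0)$.

**Definition 1.** A *system* is a finite directed multigraph $S=(V,E)$. Each edge $u\to v$ has a *shift* $s\in\{-1,0,1\}$, a rational *gain* $g>0$ and a real *cost* $c$. The *unfolding* of $S$ has the *nodes* $V\times\mathbb N$. Each edge gives an *arc* $(u,t)\to(v,t+s)$ whenever $t,t+s\in\mathbb N$ are not both $0$. A *solution* is a function $y:V\times\mathbb N\to\mathbb R$ such that
$$y(u,t)\le g\,y(v,t+s)+c$$
on every arc.

We write $N=|V|$, and $y(t)$ for the vector $y(\cdot,t)$. The *slack* of an arc is the right side minus the left side. A *solution up to $n$* satisfies the arcs with both ends at times at most $n$. A *homogeneous solution* is a solution of the system with all costs replaced by $0$. A solution is *constant* if it does not depend on $t$.

Composing the inequalities along a walk $\pi$ gives $y(\text{start})\le g(\pi)\,y(\text{end})+c(\pi)$. Gains multiply along $\pi$, and shifts add up to $s(\pi)$. A *cycle* is a closed walk without repeated vertices. Its shift and gain do not depend on its base point. If its gain is $1$, neither does the sign of its cost.

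We use the following facts without further mention.

- *Closure.* Solutions are closed under time shifts, averages, pointwise minima and maxima, and finite-valued pointwise infima. Adding a homogeneous solution to a solution gives a solution.
- *Duality.* Replace each edge $u\to v$ by an edge $v\to u$ with labels $(-s,1/g,c/g)$. Then $y$ solves $S$ if and only if $-y$ solves this dual system.
- *Gluing.* If $y,y'$ are solutions and $y'(0)=y(T)$, then $y(0),\dots,y(T),y'(1),y'(2),\dots$ is a solution.
- *Grouping.* Treating $M$ consecutive times as one gives a system on $V\times[M]$. Solutions of $S$ solve the grouped system. A solution of the grouped system that agrees with a solution of $S$ on the first block solves $S$.

**Lemma 1.** Let $y$ be a solution, and consider a closed walk at $u$ with shift $s$, gain $g$ and cost $c$. Write $y_t=y(u,t)$, where $t\to\infty$ in one residue class modulo $|s|$ if $s\ne0$.

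1. Let $s=0$. If $g<1$ then $y_t^+=O(1)$. If $g=1$ then $c\ge0$.
2. Let $s<0$. If $g>1$ then $y_t^+=O(g^{t/|s|})$. If $g=1$ then $\limsup y_t/t\le c/|s|$. If $g<1$, or if $g=1$ and $c\le0$, then $y_t^+=O(1)$.
3. Let $s>0$. If $g=1$ then $\liminf y_t/t\ge-c/s$. If $g<1$ and $y_t^+=o(g^{-t/s})$, then $y_t^+=O(1)$.

*Proof:* For large $t$ we have $y_t\le g\,y_{t+s}+c$, and we iterate this inequality. For the last claim, let $k\to\infty$ in $y_t\le g^ky_{t+ks}+c(1+\dots+g^{k-1})$. ∎

**Lemma 2.**

1. Let $\mu>0$, and suppose that $g\mu^s\ge1$ for every cycle. Call a cycle *critical* if equality holds, and an edge *critical* if it lies on a critical cycle. There is a positive vector $h$ with $h_u\le g\mu^sh_v$ on every edge, with equality exactly on the critical edges.
2. Suppose that every cycle of gain $1$ has nonnegative cost. If all cycles have gain at least $1$, there are constant solutions whose coordinates all exceed any given bound. If all cycles have gain at most $1$, there is a constant solution.

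*Proof:* See Appendix A. ∎

The next lemma is our main way of modifying a solution.

**Lemma 3.** Let $y$ be a solution, $D$ a set of nodes and $\psi:D\to\mathbb R$. Suppose that every arc with head in $D$ is satisfied by the function equal to $\psi$ on $D$ and to $y$ elsewhere. Then replacing $y$ by $\min(y,\psi)$ on $D$ gives a solution. The same holds for solutions up to $n$.

*Proof:* On an arc with head outside $D$, the left side can only decrease. On an arc with head in $D$, the new left side is bounded by the right side for both possible values of the head. ∎

A *scale* is one of the functions $\omega(t)=1$, $\omega(t)=t+1$, or $\omega(t)=\mu^t$ with $\mu>1$. Its *base* $\mu$ is $1$ in the first two cases. A cycle is *$\omega$-good* if $g\mu^s>1$, or if $g\mu^s=1$ and the following holds:
$$c\ge0\quad\text{when }\omega=1,\qquad\qquad s\ge0\quad\text{when }\omega\neq1 .$$
A system is *locally consistent* if all cycles with $s=0$ and $g=1$ have $c\ge0$. Every system with a solution is locally consistent, by Lemma 1.

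**Lemma 4.** Suppose that $S$ is locally consistent and that all its cycles are $\omega$-good. For every $K$, there is a solution $\psi=O(\omega)$ with $\psi\ge K\omega$.

*Proof:* See Appendix A. ∎

**Lemma 5.** Let $S$ be locally consistent, and let $W$ be the set of vertices that lie on a cycle that is not $\omega$-good. For every $K>0$, there is a function $\psi=O(\omega)$ on $(V\setminus W)\times\mathbb N$, with $\psi\ge K\omega$ and the following property.

Let $y$ be a solution, possibly only up to $n$. Let $X$ be a set of nodes closed under predecessors, such that $y\le K\omega$ on the nodes of $X$ over $W$. Then replacing $y$ by $\min(y,\psi)$ on the other nodes of $X$ gives a solution.

*Proof:* Choose $K'\ge K$ such that $K\omega(t)\le gK'\omega(t+s)+c$ on all arcs. Apply Lemma 4 with $K'$ to the subsystem induced on $V\setminus W$, and then apply Lemma 3. ∎

## 3 The Termination Problem for TVPI Loops

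**Definition 2.** A *TVPI loop* is a finite conjunction $\phi(\mathbf x,\mathbf x')$ of non-strict linear inequalities with rational coefficients. Each inequality involves one or two of the variables $x_1,\dots,x_d,x_1',\dots,x_d'$. A *run* is a finite or infinite sequence of states $\mathbf x(0),\mathbf x(1),\dots\in\mathbb R^d$ whose consecutive pairs satisfy $\phi$. It is a run *from $P$* if $\mathbf x(0)\in P$.

**Example 1.** The loop
$$x_1\ge0\ \wedge\ x_2\le x_1+1\ \wedge\ x_1'=4x_1\ \wedge\ x_2'=2x_2$$
has an infinite run from $(x_1,x_2)$ exactly when $x_1\ge0$ and $x_2\le2^kx_1+2^{-k}$ for all $k\in\mathbb N$. The $k$-th bound is the unique smallest one at $x_1=4^{-k}$. So this set has infinitely many corners and is not semialgebraic. ■

**Definition 3.** A sequence $(y_t)$ is *quasi-geometric* if there are $T\ge0$, $M\ge1$ and a finite set $\Lambda$ of positive rationals such that
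$$y_{T+kM+j}=a_j\,k+\sum_{\lambda\in\Lambda}b_{j,\lambda}\,\lambda^k\qquad(k\in\mathbb N,\ j\in[M])$$
for some reals $a_j,b_{j,\lambda}$. A run or a solution is quasi-geometric if all its coordinates are.

We can always increase $T$, and replace $M$ by a multiple after adjusting $\Lambda$. Hence linear combinations of quasi-geometric sequences are quasi-geometric.

Our results are the following.

**Theorem 1.** Let $\phi$ be a TVPI loop and $P\subseteq\mathbb R^d$ a rational polyhedron.

1. If $\phi$ has an infinite run from $P$, then it has a quasi-geometric run from $P$ whose states are all rational.
2. If $P$ is bounded, in particular if it is a single state, then it is decidable whether $\phi$ has an infinite run from $P$.

**Theorem 2.** It is decidable in polynomial time whether a TVPI loop has an infinite run. The answer is the same over $\mathbb Q$ and $\mathbb R$.

Extending Theorem 1(2) to three variables per inequality would decide Positivity. Indeed, consider the loop with guard $x_1\ge0$ and updates $x_i'=x_{i+1}$ for $i<d$ and $x_d'=\sum_i\alpha_ix_i$. It runs forever from a given state exactly when the corresponding recurrence sequence is nonnegative. The sum can be written with auxiliary variables as $w_1'=\alpha_1x_1$ and $w_i'=w_{i-1}'+\alpha_ix_i$.

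### 3.1 From Loops to Systems

Let $V$ be the set of *literals* $\pm x_i$, and let $\bar\ell$ denote the negation of $\ell$. Each inequality of $\phi$ can be written as
$$a\,\ell^{(i)}+b\,m^{(j)}\le c,$$
where $a,b>0$, $\ell,m\in V$, and $i,j\in\{0,1\}$ count primes. An inequality in one variable uses the same literal twice.

For each such inequality, the system $S_\phi$ has two edges:

- $\ell\to\bar m$, with labels $(j-i,\ b/a,\ c/a)$;
- $m\to\bar\ell$, with labels $(i-j,\ a/b,\ c/b)$.

The *encoding* of a state is the vector of the values of its literals. A state is *enabled* if it satisfies the inequalities without primed variables.

**Lemma 6.** A run $\mathbf x(0),\dots,\mathbf x(n+1)$ encodes a solution of $S_\phi$ up to $n$, and an infinite run encodes a solution. Conversely, let $y$ be a solution and put
$$x_i(t)=\tfrac12\big(y(x_i,t)-y(-x_i,t)\big).$$
Then $\mathbf x(1),\mathbf x(2),\dots$ is a run. If $y(0)$ encodes an enabled state, then $\mathbf x(0),\mathbf x(1),\dots$ is a run from that state.

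*Proof:* The first part is immediate. For the converse, the two edges of an inequality give $a\,y_\ell-b\,y_{\bar m}\le c$ and $b\,y_m-a\,y_{\bar\ell}\le c$ at the appropriate times. Their average is the original inequality for $\mathbf x$. The only instances not covered by arcs are the unprimed inequalities at time $0$. ∎

## 4 An Algorithm for the Termination Problem

The algorithm searches in parallel for two kinds of certificates. A certificate of termination is a number $n$ such that there is no run of length $n$ from $P$. It is checked by linear programming. We now describe the certificates of non-termination.

A *shape* is a triple $(T,M,\Lambda)$ as in Definition 3, such that $1\in\Lambda$ and $\Lambda\cap(1,2)=\emptyset$. The functions $k+1$ and $\lambda^k$, for $\lambda\in\Lambda$, can be listed so that
$$f_1\ge f_2\ge\dots\ge f_m>0\quad\text{on }\mathbb N.$$
Introduce unknown vectors $\mathbf x(0),\dots,\mathbf x(T-1)$ and $\mathbf a_{j,i}$, and put
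$$\mathbf x(T+kM+j)=\sum_i f_i(k)\,\mathbf a_{j,i}.$$
The span of the $f_i$ contains the constants and is closed under $k\mapsto k+1$. So the slack of an inequality of $\phi$ at step $T+kM+j$ has the form $\sum_i\sigma_if_i(k)$. Each $\sigma_i$ is a rational affine function of the unknowns.

The *linear program of the shape* requires that:

- $\mathbf x(0)\in P$;
- the first $T$ steps satisfy $\phi$;
- $\sigma_1+\dots+\sigma_i\ge0$ for all $i$, for every inequality and every $j\in[M]$.

**Lemma 7.** If the linear program of some shape is feasible, then $\phi$ has a rational quasi-geometric run from $P$. If $\phi$ has a real quasi-geometric run from $P$, then the linear program of some shape is feasible.

*Proof:* A feasible program has a rational solution. With $f_{m+1}=0$, summation by parts gives
$$\sum_i\sigma_if_i=\sum_i(\sigma_1+\dots+\sigma_i)(f_i-f_{i+1})\ge0 .$$
This proves the first claim.

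For the second, replace $M$ by a multiple so that the run has a shape. Every slack is nonnegative for all $k$, so its first nonzero coefficient, if any, is positive. Now replace $T$ by $T+k_0M$. This multiplies the coefficient of $\lambda^k$ by $\lambda^{k_0}$, and adds $k_0$ times the coefficient of $k+1$ to the constant coefficient. For large $k_0$, the positive leading term dominates the later ones, and all partial sums are nonnegative. ∎

The algorithm is complete because of the following theorem.

**Theorem 3.** The following hold for every system.

1. Let $B\subseteq\mathbb R^V$ be compact. If for every $n$ there is a solution $y_n$ up to $n$ with $y_n(0)\in B$, then there is a solution $y$ with $y(0)\in B$.
2. For every solution $y$, there is a quasi-geometric solution $y'$ with $y'(0)=y(0)$.

**Proof of Theorem 1.** The first point follows from Lemma 6, Theorem 3(2) and Lemma 7.

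For the second, enumerate all shapes. At stage $n$, answer "no" if there is no run of length $n$ from $P$. Answer "yes" if the program of the $n$-th shape is feasible. Both answers are correct.

If there is an infinite run from $P$, some shape is feasible by the first point and Lemma 7. Otherwise, apply Theorem 3(1) to the compact set of encodings of enabled states of $P$. By Lemma 6, the runs from $P$ have bounded length. So the algorithm always stops. ∎

### 4.1 The Compactness Argument

**Proof of Theorem 3(1).** The system is locally consistent, because the $y_n$ exist for large $n$. Let $\Gamma\ge1$ bound all gains and their inverses. Put $\mu=(2\Gamma)^N$ and $\omega(t)=\mu^t$. A cycle that is not $\omega$-good has $s<0$, or has $s=0$ and $g<1$.

Let $v$ lie on such a cycle, and let $1\le t\le n-N$. Follow the cycle repeatedly from $(v,t)$, stopping if time $0$ is reached. This walk stays at times at most $n$.

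- If $s<0$, the walk reaches time $0$ within $Nt$ steps.
- If $s=0$, it either reaches time $0$ within $N$ steps, or closes up and gives $y_n(v,t)\le c/(1-g)$.

A walk of length $\ell$ has gain and cost $O((2\Gamma)^\ell)$, and $B$ is bounded. Hence $y_n(v,t)\le K\mu^t$ with $K$ independent of $n$. We may assume that $K$ also bounds the coordinates of $B$.

By Lemma 5, we obtain a solution up to $n-N$ with the same initial vector. It is at most $K'\mu^t$ everywhere, with $K'$ independent of $n$. The dual argument gives a lower bound $-K''\mu^t$ up to time $n-2N$. It only raises negative values to other negative values, so it preserves the upper bound.

These solutions are uniformly bounded at each node. A pointwise convergent subsequence gives the required solution. ∎

## 5 The Periodicity of Solutions

This section proves Theorem 3(2). Section 5.1 produces the leading terms, Section 5.2 treats bounded solutions, and Section 5.3 combines them.

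### 5.1 Leading Terms

Let $M=N!$, so that every nonzero shift of a cycle divides $M$. A *class* is a set of nodes $\{(v,t):t\equiv r\pmod M\}$. The classes are the vertices of a finite graph, whose edges are induced by the arcs and keep their labels. A set of classes is *initial* if it is closed under predecessors.

Let $\Omega$ consist of the scales $1$ and $t+1$, and of the scales $\mu^t$ where $\mu=g^{-1/s}>1$ for some cycle of $S$ with $s\ne0$. It is a finite set, ordered by growth. For each base $\mu$ of a scale in $\Omega$, the number $\mu^M$ is rational.

**Lemma 8.** For every solution $y$, there is a solution $y'$ with $y'(0)=y(0)$ such that, on each class, either $y'$ is bounded, or $y'\sim z\omega$ for some $z\ne0$ and $\omega\in\Omega\setminus\{1\}$.

*Proof:* Let $\varphi$ equal $y$ at time $0$ and $\min(y,0)$ at later times. It is bounded above. Replace $y$ by the least solution above $\varphi$, that is, by the infimum of all such solutions. This keeps $y(0)$ and all nonpositive values, and keeps the other values nonnegative.

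We show that now, on each class, $y^+$ is bounded or asymptotic to a positive multiple of a scale in $\Omega$. The dual operation then does the same for $(-y)^+$ without changing $y^+$, and the lemma follows.

We use minimality in the following form:

(∗) If $\psi\ge\varphi$ on $D$, and replacing $y$ by $\min(y,\psi)$ on $D$ gives a solution, then $y\le\psi$ on $D$.

**Claim.** Let $\omega\in\Omega$, and let $X$ be an initial set of classes. Unless $\omega$ is the largest scale, assume that $y^+=o(\omega')$ on $X$, where $\omega'$ is the next larger scale. Then:

(i) $y^+=O(\omega)$ on $X$;

(ii) if $\omega\ne1$, then $y^+/\omega$ converges on each class of $X$.

The classes of $X$ on which the limit is $0$ form an initial set. So we can apply the claim to the scales in decreasing order, starting with all classes. This gives the required description of $y^+$. It remains to prove the claim.

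Let $\mu$ be the base of $\omega$. Suppose that a class $(u,r)$ is in $X$, and that $u$ lies on a cycle of shift $s\ne0$. Then all classes $(u,r+ks)$ are in $X$, because they reach $(u,r)$ by repeating the cycle. We can therefore apply Lemma 1 to the whole residue class of $r$ modulo $|s|$.

*Proof of (i).* Consider a class of $X$ whose vertex lies on a cycle that is not $\omega$-good. We check that $y^+=O(\omega)$ on this class.

- Suppose that $g\mu^s<1$. If $s\le0$, apply Lemma 1(1) or (2). If $s>0$, then $g^{-1/s}>\mu$ is the base of a scale at least as large as $\omega'$, so $y^+$ is bounded by Lemma 1(3). When $\omega\ne1$, both cases even give $y^+=o(\omega)$.
- Suppose that $\omega\ne1$, $g\mu^s=1$ and $s<0$. Then Lemma 1(2) applies.
- Suppose that $\omega=1$, $g=1$ and $c<0$. Lemma 1(1) excludes $s=0$. Lemma 1(3) excludes $s>0$, because $y^+=o(t)$. Lemma 1(2) handles $s<0$.

Now Lemma 5, with $K$ large, and (∗) give $y^+=O(\omega)$ on the other classes of $X$.

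*Proof of (ii).* For $\kappa\in X$, let $z_\kappa$ be the lower limit of $y^+/\omega$ on $\kappa$. Then $z_\kappa\le g\mu^sz_{\kappa'}$ on every edge $\kappa\to\kappa'$ within $X$.

Let $Y\subseteq X$ be the set of classes on which $y^+/\omega$ does not converge, and suppose that $Y\neq\emptyset$. Let $S_Y$ be the subsystem of $S$ induced on the vertices of these classes. By the first item above, every cycle of $S_Y$ has $g\mu^s\ge1$. Take $h$ from Lemma 2(1) for $S_Y$.

For $\kappa=(u,r)\in Y$, put $a_\kappa=z_\kappa+\varepsilon h_u$. Choose $\varepsilon>0$ so small that
$$a_\kappa<\limsup_\kappa\,y^+/\omega\qquad(\kappa\in Y).\tag{1}$$
We have $a_\kappa>0$, and $a_\kappa\le g\mu^sa_{\kappa'}$ on the edges within $Y$.

We will construct a function $\psi\sim a_\kappa\omega$ on $Y$ that satisfies the arcs within $Y$. It will depend on a parameter $K$, and will be arbitrarily large on any given finite set of nodes when $K$ is large. The $o(\omega)$ part of $\psi$ will be nonnegative for large $K$.

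This suffices. Indeed, an arc that enters $Y$ from outside starts in a class $\kappa\in X\setminus Y$. There $y\le(z_\kappa+o(1))\omega$, and $z_\kappa<g\mu^sa_{\kappa'}$. So these arcs satisfy the hypothesis of Lemma 3 at all large times, and at all times when $K$ is large. For large $K$ we also have $\psi\ge\varphi$. Then (∗) gives $y\le\psi$ on $Y$, which contradicts (1).

*The case $\omega=\mu^t$.* Suppose that a cycle of $S_Y$ has $g\mu^s=1$ and $s\neq0$. At one of its vertices, $w_t=y_t^+/\mu^t$ satisfies
$$w_t\le w_{t+s}+|c|\mu^{-t}.$$
The errors are summable, and $w_t$ is bounded by (i). So $w_t$ converges on the residue class modulo $|s|$ that contains a class of $Y$. This is impossible.

Hence every cycle of $S_Y$ has $g\mu^s>1$, or has $s=0$ and $g=1$. Choose $\nu\in(1,\mu)$ so close to $\mu$ that all these cycles are $\nu^t$-good. Lemma 4 gives a solution $\chi=O(\nu^t)$ of $S_Y$ with $\chi\ge K\nu^t$. Take $\psi=a_\kappa\mu^t+\chi$.

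*The case $\omega=t+1$.* Consider the edges within $Y$ on which $a_\kappa=g\,a_{\kappa'}$, and change the cost of each from $c$ to $c+sa_\kappa$. A cycle of these edges has gain $1$. If it is based at $\kappa$ and has shift $s$ and original cost $c$, its new cost is $c+sa_\kappa$. This number is nonnegative:

- if $s=0$, by Lemma 1(1);
- if $s>0$, because $a_\kappa>z_\kappa\ge-c/s$ by Lemma 1(3);
- if $s<0$, because $a_\kappa<c/|s|$ by (1) and Lemma 1(2).

By Lemma 2(2), these edges have a constant solution $b$ for the new costs. Take $\psi=a_\kappa(t+K)+b_\kappa$. It satisfies these edges by the choice of $b$. For large $K$ it also satisfies the other edges within $Y$, since $a_\kappa<g\,a_{\kappa'}$ on them. ∎

### 5.2 Bounded Solutions

We begin with homogeneous solutions. The *max-times* product of nonnegative matrices is $(AB)_{ij}=\max_kA_{ik}B_{kj}$. Taking logarithms in the periodicity theorem for max-plus matrices gives the following.

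**Theorem 4** ([10]). For every nonnegative square matrix $A$, there is $p\ge1$ such that, for each $j\in[p]$, each entry of the max-times power $A^{kp+j}$ is ultimately zero or ultimately a geometric progression in $k$.

**Lemma 9.** For every homogeneous solution $\delta$, there is a quasi-geometric homogeneous solution $e$ with $e(0)=\delta(0)$ and $|e|\le|\delta|$.

*Proof:* Call a walk of the unfolding an *ascent* if its first node, and no other, has time $0$. Put $e_1(0)=\delta^+(0)$. For $t\ge1$, put
$$e_1(v,t)=\sup\big\{\delta^+(u,0)/g(\pi)\ :\ \pi\text{ is an ascent from some }(u,0)\text{ to }(v,t)\big\},$$
where $\sup\emptyset=0$.

Since $\delta^+$ is a homogeneous solution, $0\le e_1\le\delta^+$. This inequality shows that $e_1$ satisfies the arcs that end at time $0$. It satisfies the other arcs by definition.

Let $A_{uv}$ be the supremum of $1/g(\pi)$ over the ascents from $(u,0)$ to $(v,1)$. Cutting an ascent at its last visit to time $t$ gives
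$$e_1(v,t+1)=\max_u\,e_1(u,t)A_{uv},$$
where $0\cdot\infty=0$. If $A_{uv}=\infty$, then $e_1(u,t)=0$ for all $t$, so we may replace this entry by $0$.

The finite entries of $A$ are rational. To see this, note that the ascents from $(u,0)$ to $(v,1)$ form a context-free language of edge sequences, since one counter suffices to track time. Fix a grammar for it in Chomsky normal form. Suppose that a derivation tree repeats a nonterminal on a branch. The part between the repetitions has gain at least $1$, as otherwise pumping it would give $A_{uv}=\infty$. Deleting this part does not decrease $1/g$. So the supremum is a maximum over finitely many trees.

By Theorem 4, on suitable residue classes each coordinate of $e_1$ is ultimately the maximum of finitely many geometric progressions. Their ratios are rational, because all powers of $A$ are rational. The maximum is ultimately equal to one of them, or to zero. So $e_1$ is quasi-geometric.

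Dually, there is a quasi-geometric homogeneous solution $e_2$ with $\min(\delta,0)\le e_2\le0$ and $e_2(0)=\min(\delta(0),0)$. Take $e=e_1+e_2$. ∎

To pass from bounded to homogeneous solutions, we use the following convergence theorem.

**Theorem 5** ([1]). Let $f:\mathbb R_{\ge0}^N\to\mathbb R_{\ge0}^N$ be continuous and order-preserving. Suppose that $\theta f(\xi)\le f(\theta\xi)$ for all $\xi$ and all $0<\theta<1$. If the orbit of $\xi$ is bounded, then $f^{kp}(\xi)$ converges as $k\to\infty$, for some $p\ge1$.

**Lemma 10.** For every solution $y$ with $|y|\le K$, there is a quasi-geometric solution $y'$ with $y'(0)=y(0)$ and $|y'|\le3K$.

*Proof:* The function $y_*(v,t)=\inf_{t'\ge t}y(v,t')$ is a solution that is nondecreasing in $t$. Put $\xi_*=y_*(0)$.

For a vector $\xi\ge\xi_*$ and $t\ge1$, define
$$U_\xi(u,t)=\inf_\pi\big(g(\pi)\,\eta(\pi)+c(\pi)\big).$$
Here $\pi$ ranges over the finite, possibly empty, walks from $(u,t)$ in which only the last node may have time $0$. The terminal value $\eta(\pi)$ is $\xi_v$ if $\pi$ ends at $(v,0)$, and is $K$ otherwise.

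We have $y_*\le U_\xi\le K$ and $y\le U_{y(0)}$. Extend $U_{y(0)}$ by $y(0)$ at time $0$, and call the result $U$. It satisfies the arcs that start at positive times by definition. It satisfies the arcs that start at time $0$ because $U\ge y$. So $U$ is a solution with $|U|\le K$.

Put $\Phi(\xi)=U_\xi(1)$. Then $\Phi(\xi)\ge y_*(1)\ge\xi_*$, so $\Phi$ maps $\xi_*+\mathbb R^V_{\ge0}$ to itself. Cutting walks at their first visit to time $1$ gives $U_\xi(t+1)=U_{\Phi(\xi)}(t)$ for $t\ge1$. Hence $U(t)=\Phi^t(y(0))$.

Each coordinate of $\Phi$ is the minimum of a constant and finitely many functions of one coordinate of $\xi$. Each of these functions is a finite-valued infimum of increasing affine functions on a closed half-line. It is therefore nondecreasing, concave and upper semicontinuous, and so continuous, including at the endpoint.

Put $f(\zeta)=\Phi(\xi_*+\zeta)-\xi_*$. Concavity and $f(0)\ge0$ give $\theta f(\zeta)\le f(\theta\zeta)$. By Theorem 5, $U$ converges on each residue class modulo some $p$.

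Group the system by $p$. Now $U$ converges to a constant solution $z$ with $|z|\le K$. The difference $\delta=U-z$ tends to $0$, and it is a homogeneous solution on the edges where $z$ has zero slack. The other edges have a fixed positive slack under $z$. So there is a time $T$ from which they are satisfied by every $z+e$ with $|e|\le|\delta|$.

Apply Lemma 9 to $\delta$ from time $T$ on, using only the edges of zero slack. Glue the resulting $z+e$ to $U$ at time $T$. This gives a quasi-geometric solution, and $|z+e|\le3K$. ∎

### 5.3 Finalizing the Proof of Theorem 3

Apply Lemma 8 and group the system by $M$. Each vertex $v$ is now of one of three types:

- $y(v,t)$ is bounded, and we put $H(v,t)=0$;
- $y(v,t)\sim z_vt$, and we put $H(v,t)=z_vt$;
- $y(v,t)\sim z_v\lambda_v^t$ with $\lambda_v>1$ rational, and we put $H(v,t)=z_v\lambda_v^t$.

In the last two cases $z_v\neq0$. Let $r=y-H$. For an edge $u\to v$, put
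$$\Delta(t)=g\,H(v,t+s)-H(u,t).$$
There are two possibilities.

- The edge is *tight*: $\Delta$ is constant. Then its ends are both bounded, both linear, or both exponential with the same base, and their leading terms cancel.
- The edge is *loose*: $|\Delta|$ tends to infinity and has the order of the larger of the two leading terms. Then $r=o(|\Delta|)$ at both ends. Since $y$ is a solution, $\Delta\to+\infty$.

Let $S'$ be the system of tight edges, with costs $c+\Delta$. Then $r$ is a solution of $S'$. Choose $T_0$ such that, from time $T_0$ on, the loose edges are satisfied by every $H+r'$ with $|r'|\le|r|$.

We first make the remainder bounded. We claim that $r$ is bounded above at the vertices of every cycle of $S'$ that is not $1$-good. All vertices of a cycle have the same type, so there are three cases.

- For the bounded type, there is nothing to prove.
- For the linear type, $z_u=gz_v$ on every edge, so the cycle has gain $1$. Since $r=o(t)$, Lemma 1 gives $c\ge0$. The cycle is good.
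- For the exponential type with base $\lambda$, the cycle has gain $\lambda^{-s}$. It is good if $s<0$, and also if $s=0$, by Lemma 1(1). If $s>0$, then $r=o(\lambda^t)$ and Lemma 1(3) show that $r$ is bounded above.

Apply Lemma 5 to $S'$ with $\omega=1$, taking $K$ larger than all values of $r$ up to time $T_0$. Then apply its dual. We obtain a bounded solution $r'$ of $S'$ that agrees with $r$ up to time $T_0$ and satisfies $|r'|\le|r|$. So $H+r'$ solves the whole system.

Let $K'$ bound $|r'|$. Choose $T_1$ such that, from time $T_1$ on, the loose edges are satisfied by every $H+r''$ with $|r''|\le3K'$. Apply Lemma 10 to $r'$ in $S'$ from time $T_1$ on, and glue the result to $r'$. This gives a quasi-geometric $r''$ such that $H+r''$ is a solution with the original initial vector. As $H$ is quasi-geometric, Theorem 3(2) follows. ∎

## 6 Termination from All States

By Lemma 6 and Theorem 1(1), Theorem 2 reduces to deciding in polynomial time whether $S=S_\phi$ has a solution. The algorithm removes the edges that can be satisfied by exponential growth, and tests the others by linear programming.

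Let $\Gamma$ be as in Section 4.1, and put $R=(2\Gamma)^N$. A number $\mu$ is *admissible* for a strongly connected component $C$ if $g\mu^s\ge1$ for all cycles of $C$.

1. Process the components in reverse topological order. Suppose that all successors of $C$ have received a *rate*, and let $m$ be the minimum of these rates and $R$. The rate of $C$ is the largest admissible number in $(1,m]$, if there is one. In all other cases $C$ has no rate. Let $V^+$ be the union of the components with a rate.
2. Apply the same procedure to the dual of the subsystem induced on $V\setminus V^+$. This gives a set $V^-$. Put $V^0=V\setminus(V^+\cup V^-)$.
3. Keep the edges within $V^0$. In each component with a rate, keep the edges that are critical for this rate, in the sense of Lemma 2(1). Discard all other edges.
4. Accept if there are vectors $a,b$ such that every kept edge satisfies
$$a_u\le g\,a_v\qquad\text{and}\qquad b_u\le g\,(b_v+s\,a_v)+c .\tag{2}$$

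Condition (2) says that $at+b$ satisfies the kept edges for all $t\ge0$. By shifting time, it is solvable whenever some $at+b$ satisfies them for all large $t$.

**Proof of Theorem 2.** *Running time.* For $|s|\le N$, dynamic programming computes the least gain $G_s$ of a closed walk in $C$ with shift $s$ and at most $N$ edges. Put $G_s=\infty$ if there is none. A number $\mu$ is admissible exactly when $G_s\mu^s\ge1$ for all $s$. So the only candidate for the rate is the minimum of $m$ and the numbers $G_s^{1/|s|}$ with $s<0$.

Every rate is a root, of index at most $N$, of a rational of polynomial size. Such numbers are compared by taking powers. The same dynamic program, for walks through a given edge, finds the critical edges. Finally, (2) is a linear program.

*Soundness.* On a component of $V^+$ with rate $\mu$, let $H(v,t)=h_v\mu^t$, where $h$ comes from Lemma 2(1). Rates do not decrease along edges. By rescaling the vectors $h$ in topological order, we can give the edges between these components exponentially growing slack. Define $H<0$ dually on $V^-$, and put $H=0$ on $V^0$.

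Every discarded edge has its head in $V^+$ or its tail in $V^-$. Under $H$, with costs ignored, its slack grows exponentially. Every kept edge has zero slack. If $a,b$ satisfy (2), then $H+at+b$ satisfies all edges from some time on. A shift of it is a solution.

*Completeness.* Suppose that there is a solution $y$. By Theorem 3(2), we can take it quasi-geometric. Put
$$\mu_v=\max\big(1,\ \limsup_t\,y^+(v,t)^{1/t}\big).$$
This number does not decrease along edges, so it has a common value $\mu_C$ on each component $C$.

If $\mu_C>1$, then $\limsup y^+(v,t)/\mu_C^t$ is positive and finite. The cycle inequalities then show that $\mu_C$ is admissible. If $\mu_C>R$, then $C$ has no cycle of negative shift, so $R$ is admissible too. By induction, $C$ receives a rate of at least $\min(\mu_C,R)$.

It follows that $y^+=O(t)$ outside $V^+$. Dually, we get $|y|=O(t)$ on $V^0$. Averaging $y$ twice over a full period of shifts gives a solution of the form $at+b+o(1)$ on $V^0$. Then $at+b$ satisfies the edges within $V^0$ for all large $t$.

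It remains to find a constant solution on each strongly connected component of the critical edges. Let $\mu>1$ be its rate. Every closed walk in it has gain $\mu^{-s}$. If the shifts of its cycles are all nonnegative or all nonpositive, Lemma 2(2) applies.

Otherwise there is $q>0$ such that every vertex lies on closed walks of shifts $q$ and $-q$. These walks show that $y(v,t+q)-\mu^qy(v,t)$ is bounded. Hence
$$y(v,t)=z(v,t)\mu^t+O(1),$$
where $z$ has period $q$ in $t$. Passing to the limit shows that $z\mu^t$ is a homogeneous solution on the component.

Each edge lies on a closed walk whose shift is a multiple of $q$. Around this walk, the inequalities for $z\mu^t$ compose to an equality, so each of them has zero slack. Thus $y-z\mu^t$ is a bounded solution on the component. Its coordinatewise upper limit is a constant solution.

These components and $V^0$ are pairwise disjoint, so (2) is solvable. ∎

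## Conclusions

Termination of TVPI loops over the rationals and the reals is decidable from a given state or a bounded polyhedron, and decidable in polynomial time from all states. Both results rest on the existence of quasi-geometric runs.

Our proof of Theorem 1 gives no complexity bound. It also leaves open general unbounded preconditions, for which Lemma 7 and Theorem 3(2) only show that non-termination is semi-decidable. Strict inequalities and integer states are not covered.

## Appendix A: Proofs of Lemmas 2 and 4

**Proof of Lemma 2.** (1) Give each edge the length $\log(g\mu^s)$. No cycle is negative, and every cycle that contains a non-critical edge is positive. So we can shorten all non-critical edges by a small $\varepsilon>0$ without creating a negative cycle.

Let $\log h_u$ be the least length of a possibly empty walk from $u$. This gives the required inequalities, strictly on the non-critical edges. Multiplying them around a critical cycle forces equality on each of its edges.

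(2) Suppose that all cycles have gain at least $1$, and take $h$ from (1) with $\mu=1$. On a critical edge, the substitution $b_u=h_u\beta_u$ turns $b_u\le gb_v+c$ into
$$\beta_u\le\beta_v+c/h_u .$$
A cycle of critical edges has gain $1$. The sum of the numbers $c/h_u$ along it is a positive multiple of its cost, and so is nonnegative. Hence these difference constraints have a solution $\beta$.

For all large $K$, the vector $b+Kh$ satisfies the non-critical edges as well. The second statement follows by duality. ∎

**Proof of Lemma 4.** For $\omega=1$, this is Lemma 2(2). Otherwise, take $h$ from Lemma 2(1) for the base $\mu$ of $\omega$. Every cycle of critical edges has $g\mu^s=1$, and hence $s\ge0$.

Suppose that $\omega=\mu^t$. These cycles have gain at most $1$. Those of gain $1$ have shift $0$, and so have nonnegative cost. Lemma 2(2) gives a constant solution $b$ on the critical edges. Take $\psi=K_1\mu^th+b$ with $K_1$ large.

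Suppose that $\omega=t+1$. Change the cost of each critical edge $u\to v$ to $c+K_1sh_u$. A critical cycle based at $u$, with shift $s$ and cost $c$, gets the cost $c+K_1sh_u$. This is nonnegative for large $K_1$, because $s\ge0$, and $c\ge0$ when $s=0$.

Fix such a $K_1$, with $K_1h_v\ge K$ for all $v$. Lemma 2(2) gives a constant solution $b$ on the critical edges for the new costs. Then $\psi=(K_1t+K_2)h+b$ satisfies the critical edges for the original costs. For large $K_2$, it also satisfies the other edges and is at least $K\omega$. ∎
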